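\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kT}{\mathfrak{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\des}{\operatorname{des}}
\newcommand{\var}{\operatorname{var}}

\title{Local and scaling limits of trees with an almost additive bias}
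\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider random rooted labelled trees of a given size, where a tree $T$ receives a probability proportional to $e^{F(T)}$. The statistic $F$ is arbitrary, subject to two conditions: cutting an edge changes it by a bounded amount, and two cuts barely interact if a suitable finite configuration lies between them. Examples are all real linear combinations of the number of descents, the independence and domination numbers, the energy, logarithms of partition functions of spin systems, and additive functionals whose toll function has summable variations. We prove that all these models belong to the universality class of Cayley trees. The partition function has the exponent $-3/2$, the trees have one-ended local limits, and they converge to the Brownian continuum random tree in the Gromov--Hausdorff--Prokhorov sense. Moreover, the free energy is differentiable at every value of the bias. No equation for the generating function is needed. Neither condition can be dropped: in particular, a bounded interaction of finite range can change the universality class.
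\end{abstract}

\section{Introduction}

Let $\kT_n$ consist of the $n^{n-1}$ rooted trees on the vertex set $\{1,\ldots,n\}$. Every real statistic $F$ of rooted labelled trees gives rise to a random element $\cT_n^F$ of $\kT_n$, defined by
\begin{equation}\label{eq:model}
\P\left(\cT_n^F=T\right)=\frac{e^{F(T)}}{Z_n},\qquad Z_n=\sum_{T\in\kT_n}e^{F(T)}.
\end{equation}
The choice $F=0$ yields the Cayley tree. Seen from its root, this tree converges to Kesten's one-ended tree \cite{Kes86,Jan12}. Once distances are divided by $\sqrt n$, it converges to Aldous' Brownian continuum random tree (CRT) \cite{Ald93}.

Th\'evenin and Wagner \cite{TW23} introduced the case $F(T)=\des(T)\log q$, where $\des(T)$ counts the edges along which the label decreases from parent to child. For fixed $q>0$, they found that $Z_n/n!$ has the same polynomial factor $n^{-3/2}$ as for Cayley trees, and that there is a one-ended local limit at the root. Dubach, Th\'evenin and Wagner \cite{DTW26} then obtained the local limit at a uniform vertex and convergence to the CRT in the Gromov--Prokhorov sense, leaving Gromov--Hausdorff--Prokhorov (GHP) convergence as an open question. Both papers rely on an explicit equation for the generating function. Other statistics, such as the height, lead to entirely different limits \cite{DU23,ACMU25}.

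This raises the question of which biases preserve the structure of a random tree. Our aim is to give a general criterion, which only involves the deterministic behaviour of $F$ when one or two edges are cut.

\paragraph*{Almost additive statistics.}

It is convenient to replace labels by marks. A \emph{marked tree} is a finite rooted non-plane tree whose vertices carry numbers in $[0,1]$, and a \emph{statistic} is a Borel function $F$ of marked trees. Let $\cU_n$ be a Cayley tree of size $n$ with i.i.d.~uniform marks. From now on, $\cT_n^F$ is the marked tree whose law has density proportional to $e^F$ with respect to that of $\cU_n$, and $Z_n=n^{n-1}\E[e^{F(\cU_n)}]$. If $F$ depends on the marks only through their relative order, replacing marks by ranks gives back \eqref{eq:model}.

We write $|T|$ for the size of a tree $T$, $H(T)$ for its height, and $T_v$ for the subtree formed by a vertex $v$ and its descendants. Deleting an edge $e$ leaves a forest $T-e$ of two trees, the new one being rooted at the lower endpoint of $e$. We extend $F$ to forests by summing over components, and set
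\[
\Delta_eF(T)=F(T)-F(T-e),\qquad \Delta_e\Delta_{e'}F(T)=\Delta_eF(T)-\Delta_eF(T-e').
\]
The first quantity is the \emph{cost} of cutting $e$. The second one is symmetric in $e$ and $e'$.

A \emph{screen} is a finite sequence $\tau=(\tau_1,\ldots,\tau_k)$ of finite unmarked rooted trees. It \emph{separates} two edges $e,e'$ of $T$ if the path whose extreme edges are $e$ and $e'$ contains vertices $v_0,\ldots,v_{k+1}$, each a child of the previous one, such that $T_{v_i}\setminus T_{v_{i+1}}$ has shape $\tau_i$ for $1\le i\le k$. We call $F$ \emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(A)] \emph{Almost additivity.} There is a constant $K$ such that $|\Delta_eF(T)|\le K$ for all $T$ and $e$, and $|F|\le K$ on trees with one vertex.
\item[(S)] \emph{Screening.} For every $\eps>0$ there is a screen, called an $\eps$-screen, such that $|\Delta_e\Delta_{e'}F(T)|\le\eps$ whenever it separates $e$ and $e'$ in $T$.
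\end{itemize}
For instance, (S) holds if $\Delta_e\Delta_{e'}F$ tends to $0$ uniformly, at any rate, as the distance between $e$ and $e'$ grows. Since screens can be concatenated, admissible statistics form a vector space. We check in Section~\ref{sec:examples} that it contains the number of descents, every additive functional whose toll function has summable variations, the matching, independence and domination numbers, the energy, and the logarithms of the numbers of matchings and independent sets and of partition functions of spin systems.

\paragraph*{Limits of biased trees.}

Our main results state that an admissible bias, however strong, never changes the universality class. We begin with the enumeration.

\begin{theorem}[Partition function]\label{thm:enumeration}
If $F$ is admissible, there are constants $\rho,g\in(0,\infty)$ such that
\[
\frac{Z_n}{n!}\underset{n\to\infty}{\sim}\frac{1}{\sqrt{2\pi g}}\,n^{-3/2}\rho^{-n}.
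\]
\end{theorem}

\begin{theorem}[Local limits]\label{thm:local}
Let $F$ be admissible and let $u_n$ be a uniform vertex of $\cT_n^F$. There are two independent infinite random marked trees $\cT_*^+$ and $\cT_*^-$, both locally finite and one-ended, with the following property. For every $r\ge0$, the balls of radius $r$ around the root of $\cT_n^F$ and around $u_n$ converge jointly in total variation, marks included, to the balls of radius $r$ around the roots of $\cT_*^+$ and $\cT_*^-$.
\end{theorem}

Let $\cT_{2\mathbf e}$ be the CRT coded by twice the normalized Brownian excursion. For $\lambda>0$, we regard $\lambda T$ as a rooted metric measure space, with edges of length $\lambda$ and the uniform probability measure on the vertices.

\begin{theorem}[Scaling limit]\label{thm:scaling}
If $F$ is admissible, there is a constant $\sigma\in(0,\infty)$ such that
\[
\frac{\sigma}{\sqrt n}\,\cT_n^F\underset{n\to\infty}{\overset{(d)}{\to}}\cT_{2\mathbf e}
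\]
for the GHP topology. Moreover, $\E[H(\cT_n^F)]\sim\sqrt{2\pi n}/\sigma$.
\end{theorem}

In the special case of descents, this answers the question from \cite{DTW26} mentioned above, and comparison with \cite[Theorem 1.1]{DTW26} gives $\sigma=(q-1)/(\sqrt q\log q)$. Varying the strength of the bias, we also rule out first-order phase transitions.

\begin{cor}\label{cor:free}
If $F$ is admissible, then $p(\beta)=\lim_{n\to\infty}\frac1n\log\E[e^{\beta F(\cU_n)}]$ exists and is continuously differentiable on $\R$. For every $\beta$, $F(\cT_n^{\beta F})/n$ converges in probability to $p'(\beta)$.
\end{cor}

By the G\"artner--Ellis theorem, $F(\cU_n)/n$ therefore satisfies a large deviation principle whose rate function is the Legendre transform of $p$.

Theorems~\ref{thm:enumeration} and~\ref{thm:scaling} can fail if (S) is omitted. The order of magnitude of distances, however, is already determined by (A).

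\begin{theorem}\label{thm:tight}
Assume only (A), and let $u_n$ be a uniform vertex of $\cT_n^F$. There is a constant $C$, depending only on $K$, such that for all $n,j\ge1$,
\[
\E\left[H(\cT_n^F)^3\right]\le Cn^{3/2}\qquad\text{and}\qquad\P\left(u_n\text{ has depth less than }j\right)\le Cj^2/n.
\]
The sequence $(n^{-1/2}\,\cT_n^F)_{n\ge1}$ is tight for the GHP topology.
\end{theorem}

One might expect that (A) could be replaced by the assumption that $F$ is a sum of bounded terms, each depending on a ball of fixed radius. This is false, as we show in Proposition~\ref{prop:counter}.

General theorems of the above kind are known for weights that factor over the vertices of a tree with types. The case of one type is that of simply generated trees \cite{Jan12}. For finitely many types, one has the Drmota--Lalley--Woods theorem \cite[Section VII.6]{FS09}, local limits \cite{Ste18} and scaling limits \cite{Mie08,ABST25}. See also \cite{dR17} for forests with infinitely many types, and \cite{Bak10,DN12} for particular Gibbs measures. Some of our examples, such as the matching number or positive integer powers of a partition function, can be encoded by finitely many types. No such encoding is available for the energy, for non-integer powers or for a general toll function. For \emph{unbiased} trees, central limit theorems for local and almost local additive functionals were proved in \cite{Jan16,RSW20}, and large deviations of the empirical subtree measure in \cite{DMS05}.

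Our hypotheses are modelled on one-dimensional statistical mechanics, where a bounded interaction energy across each cut excludes phase transitions \cite{Rue68,Bow75}; the term ``almost additive'' comes from that area \cite{Bar06}. The differential inequality in Lemma~\ref{lem:abel} is of the type used for lattice trees \cite{BFG86,TH87}, and the proof of Proposition~\ref{prop:unique} adapts the argument of Choquet and Deny \cite{CD60}. As in \cite{TW23}, we decompose the tree along an ancestral line.

\paragraph*{Overview of the paper.}

In Section~\ref{sec:spine}, we encode a tree with a distinguished vertex as a word and derive estimates from (A) alone, including Theorem~\ref{thm:tight}. In Section~\ref{sec:local}, we show that the two ends of a long word converge and become independent, which gives Theorem~\ref{thm:local}. It follows in Section~\ref{sec:partition} that gluing long words has an asymptotically constant cost. This yields a convolution equation for the partition function, from which Theorem~\ref{thm:enumeration} and Corollary~\ref{cor:free} are deduced. The same gluing constants determine all moments of distances, leading to Theorem~\ref{thm:scaling} in Section~\ref{sec:scaling}. Examples and counterexamples are collected in Section~\ref{sec:examples}.

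\section{Decomposition along a spine}\label{sec:spine}

Only condition (A) is used in this section. We write $\cT_n$ for $\cT_n^F$. Unless indicated otherwise, $c$ and $C$ are positive constants that depend only on $K$, and $x\asymp y$ means $cy\le x\le Cy$.

\subsection{Words}

Let $\T$ be the standard Borel space of marked trees up to isomorphism. Let $\mm$ be the measure on $\T$ whose restriction to trees of size $n$ is $n^{n-1}/n!$ times the law of $\cU_n$. We put $W=e^F$, and refer to integrals of $W$ as \emph{weights}. Set
\[
a_n=\int_{|T|=n}W\,d\mm=\frac{Z_n}{n!},\qquad b_n=na_n,\qquad A(z)=\sum_{n\ge1}a_nz^n,\qquad B(z)=\sum_{n\ge1}b_nz^n,
\]
with $a_n=b_n=0$ for $n\le0$. The $N$-fold convolution of $b$ is denoted by $b^{*N}$.

Cutting all edges shows that $|F(T)|\le2K|T|$. Hence the radius of convergence $\rho$ of $A$ satisfies $|\log\rho|\le2K+1$. Adding $|T|\log\rho$ to $F(T)$ affects neither $\cT_n$ nor the costs of cuts. After replacing $K$ by $3K+1$, \emph{we may and do assume that $\rho=1$}.

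By the product rule for labelled structures, cutting at a distinguished edge identifies a tree under $\mm$ with a pair of trees under $\mm\otimes\mm$, the first of which has a distinguished vertex. Iterating this gives the following classical description \cite{Joy81}. A \emph{word} is a nonempty sequence $w=t_1\cdots t_\ell$ of marked trees, called its \emph{letters}. We view it as a tree by making the root of $t_{i+1}$ a child of the root of $t_i$. The roots of the letters form the \emph{spine}, and the last of them is the \emph{tip}. The word has \emph{length} $\ell$ and \emph{size} $|w|=\sum_i|t_i|$. Trees with a distinguished vertex then correspond to words under the measure $\MM=\sum_{\ell\ge1}\mm^{\otimes\ell}$.

In particular, the words of size $n$ have weight $b_n$. Let $Q_n$ be the probability measure $b_n^{-1}\one_{|w|=n}W(w)\MM(dw)$. It describes $\cT_n$, with a uniform vertex as the tip. By (A), the concatenation of two words satisfies
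\begin{equation}\label{eq:D}
W(ww')=W(w)W(w')e^{D(w,w')},\qquad\text{where }|D(w,w')|\le K.
\end{equation}

More generally, a \emph{scheme} is a finite plane tree $S$ in which every node has at most two children. Given a word $w_x$ for each node $x$, we \emph{glue} these words by attaching the root of $w_y$ to the tip of $w_x$ whenever $y$ is a child of $x$. Let $Y_S(n)$ be the integral of $W$, evaluated at the glued tree, over all families $(w_x)$ of total size $n$ under the product of the measures $\MM$. By the product rule, $Y_S(n)$ is also the weight of trees of size $n$ with distinguished vertices $(u_x)_{x\in S}$ such that $u_y$ is a strict descendant of $u_x$ whenever $y$ is a child of $x$, and two children of $x$ correspond to different branches of $u_x$.

Let $\mathsf I$ be the scheme with two nodes, and $\mathsf V$ the scheme formed by a root and two children. In an ordered pair of vertices, either the two coincide, or one is a strict ancestor of the other, or they are incomparable. Thus
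\begin{equation}\label{eq:pairs}
nb_n=b_n+2Y_{\mathsf I}(n)+Y_{\mathsf V}(n).
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{lem:abel}
We have $nb_n\asymp b_n+b_n^{*2}+b_n^{*3}$ for $n\ge1$, and $B(z)\asymp(1-z)^{-1/2}$ for $z\in[\frac12,1)$. In particular, $\sum_nb_n=\infty$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:pairs} and (A). It says that $zB'\asymp B(1+B)^2$ coefficientwise. The partial sums $B_N$ of $B$ then satisfy $zB_N'\le CB_N(1+B_N)^2$ for all $z>0$. If $B(1)$ were finite, this would give $B_N(1+\delta)\le2B(1)$ for some $\delta>0$ independent of $N$, contradicting $\rho=1$. So $B(1)=\infty$, and integration yields
\[
\log\frac1z\asymp\int_{B(z)}^\infty\frac{dy}{y(1+y)^2}.
\]
As $B(z)\ge b_1/2\ge c$ for $z\ge\frac12$, the right side is of order $B(z)^{-2}$.
\end{proof}

The next bounds hold for each individual $n$, although we do not yet know the order of magnitude of $b_n$.

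\begin{lemma}\label{lem:apriori}
For all positive integers $n,i,j,m$, the following hold.
\begin{itemize}
\item[(i)] $Q_n(\ell=j)\le Cj/n$.
\item[(ii)] $\sum_{k\le m}b_kb_{n-k}\le C\sqrt m\,b_n$.
\item[(iii)] $Q_n(\ell\ge i,\ |t_i|>m)\le C/\sqrt m$, and likewise for the $i$-th letter from the end.
\item[(iv)] $b_{n+1}\asymp b_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:D}, if a word $w$ has at least two letters and $\hat w$ is obtained by deleting a letter $t_i$, then $W(w)\asymp W(t_i)W(\hat w)$.

Let $b_{j,n}$ be the weight of words of length $j$ and size $n$. For $j=1$, (i) is just $b_{1,n}=b_n/n$. For $j\ge2$, we write $n=\sum_i|t_i|$ and delete $t_i$ in the $i$-th term to get
\[
nb_{j,n}\le Cj\sum_kb_{j-1,n-k}\,ka_k=Cj\sum_kb_{j-1,n-k}\,b_k\le Cjb_n.
\]
The last inequality holds because a word has at most one prefix of length $j-1$.

For (ii), let $X$ be the number of nonempty proper prefixes of size at most $m$ in a word with law $Q_n$. Cutting the word after one prefix, or after three, and using Lemma~\ref{lem:abel}, we find
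\[
\E[X]\asymp\frac1{b_n}\sum_{k\le m}b_kb_{n-k},\qquad \E\binom X3\le\frac C{b_n}\sum_{k\le m}b_k^{*3}\,b_{n-k}\le Cm\,\E[X].
\]
Hence $\E[X]^3\le\E[X^3]\le Cm\,\E[X]$, which is (ii).

For (iii), we may assume $m<n$, so that words of length $1$ contribute at most $C/\sqrt m$. The other words contribute at most $Cb_n^{-1}\sum_{k>m}k^{-1}b_kb_{n-k}$. It remains to apply (ii) on each range $2^sm<k\le2^{s+1}m$ and to sum over $s\ge0$.

Finally, prepending a letter of size $1$ shows that $b_{n+1}\ge cb_n$. By (iii), there is a constant $J$ such that $Q_n(|t_1|\le J)\ge\frac12$ for all $n$. For $n>J$, this gives $b_n\le C\sum_{k\le J}a_kb_{n-k}\le Cb_{n-1}$, by repeated use of the previous inequality. For $n\le J$, we have $b_n\asymp1$.
\end{proof}

We say that a screen $\tau=(\tau_1,\ldots,\tau_k)$ \emph{occurs} in a word if some $k$ consecutive letters have shapes $\tau_1,\ldots,\tau_k$, in this order.

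\begin{lemma}\label{lem:occur}
For every screen $\tau$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}Q_n(\tau\text{ does not occur in the first $R$ letters})=0.
\]
The same is true for the last $R$ letters.
\end{lemma}

\begin{proof}
Let $|\tau|=\sum_i|\tau_i|$. Condition on the first $i$ letters, and suppose that their total size is $n-n'$ with $n'>|\tau|$. By \eqref{eq:D}, the rest of the word has density at least $e^{-2K}$ with respect to $Q_{n'}$. So it begins with $\tau$ with probability at least a constant (depending on $\tau$) times $b_{n'-|\tau|}/b_{n'}$. By Lemma~\ref{lem:apriori}(iv), this is at least some $c_\tau>0$. For fixed $R$, parts (i) and (iii) of that lemma show that the restriction $n'>|\tau|$ holds for all $i\le R$ with probability tending to $1$. Inspecting consecutive groups of $k$ letters, we see that the $\limsup$ is at most $(1-c_\tau)^{\lfloor R/k\rfloor}$. The other end is symmetric.
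\end{proof}

\subsection{Height}

Let $H_m(T)$ be the largest number of vertices on a downward path in $T$ all of whose vertices $v$ satisfy $|T_v|\le m$.

\begin{lemma}\label{lem:height}
For all $n\geq 1$ and $m>0$, we have $\|H_m(\cT_n)\|_3\le Cn^{1/3}m^{1/6}$.
\end{lemma}

\begin{proof}
Define $L_k$ like $H_m$, but with the condition $k\le|T_v|<2k$. Consider three non-root vertices that satisfy this condition, each a strict descendant of the previous one. Cutting the edges above them leaves three words and a tree. The tree has some size $i\ge k$, for which $a_i\le b_i/k$. Denoting by $j$ the size of the subtree at the highest of the three vertices, we obtain
\[
\E\binom{(L_k-1)_+}3\le\frac C{a_n}\sum_{j<2k}b_{n-j}\,\frac{b_j^{*3}}k\le\frac{Cn}{b_n}\sum_{j<2k}b_{n-j}b_j\le Cn\sqrt k
\]
from Lemmas~\ref{lem:abel} and~\ref{lem:apriori}(ii). Therefore $\|L_k\|_3\le Cn^{1/3}k^{1/6}$. Now sum over the powers of two $k\le m$.
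\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The two inequalities follow from Lemma~\ref{lem:height} with $m=n$ and from Lemma~\ref{lem:apriori}(i). For $\delta\in(0,1)$, let $\cT_n^{[\delta]}$ be the subtree formed by the vertices $v$ with $|(\cT_n)_v|>\delta n$. It has at most $1/\delta$ leaves, and thus at most $(H(\cT_n)+1)/\delta$ vertices. Moreover,
\begin{equation}\label{eq:core}
\max_{v\in\cT_n}\operatorname{dist}\big(v,\cT_n^{[\delta]}\big)\le H_{\delta n}(\cT_n),\qquad\|H_{\delta n}(\cT_n)\|_3\le C\delta^{1/6}\sqrt n.
\end{equation}
So for every $\eps>0$, the number of balls of radius $\eps\sqrt n$ needed to cover $\cT_n$ is tight. The diameter divided by $\sqrt n$ is tight as well, and Gromov's compactness criterion applies.
\end{proof}

\section{Local limits}\label{sec:local}

From here on, $F$ is admissible. Condition (S) implies that, if an $\eps$-screen occurs in a word $w'$, then for all words $w,w''$,
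\begin{equation}\label{eq:screen}
|D(w,w'w'')-D(w,w')|\le\eps\qquad\text{and}\qquad|D(w''w',w)-D(w',w)|\le\eps.
\end{equation}
The purpose of this section is to establish the following statement.

\begin{proposition}\label{prop:ends}
We have $b_{n+1}/b_n\to1$. There are probability measures $\nu^+$ and $\nu^-$ on infinite sequences of letters such that, for every $r$, the first $r$ letters and the last $r$ letters (read backwards) under $Q_n$ converge jointly in total variation to the product of the $r$-letter marginals of $\nu^+$ and $\nu^-$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The ball of radius $r$ around the root is determined by the first $r+1$ letters, and the ball around the tip by the last $r+1$ letters. So we may take for $\cT_*^\pm$ a half-infinite path carrying the letters of a sample from $\nu^\pm$. Since all letters are finite, these trees are locally finite and one-ended.
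\end{proof}

\subsection{A uniqueness result}

Let $\Omega$ be the set of infinite words $\omega=t_1t_2\cdots$ in which every screen occurs. Every screen then occurs infinitely often, so $(t,\omega)\mapsto t\omega$ identifies $\T\times\Omega$ with $\Omega$. Write $\omega^R$ for the prefix of length $R$. By \eqref{eq:screen}, the limit
\[
\Lambda(w,\omega)=\lim_{R\to\infty}\frac{W(w\omega^R)}{W(\omega^R)}=W(w)\lim_{R\to\infty}e^{D(w,\omega^R)}
\]
exists for every word $w$ and every $\omega\in\Omega$. It satisfies $\Lambda(ww',\omega)=\Lambda(w,w'\omega)\Lambda(w',\omega)$.

\begin{proposition}\label{prop:unique}
Let $(\nu_j)_{j\in\Z}$ be finite nonnegative measures on $\Omega=\T\times\Omega$ such that
\begin{equation}\label{eq:harmonic}
\nu_j(dt\,d\omega)=\Lambda(t,\omega)\,\mm(dt)\,\nu_{j-|t|}(d\omega)\qquad\text{for all }j\in\Z.
\end{equation}
Then $\nu_j$ does not depend on $j$. Any two nonzero solutions of \eqref{eq:harmonic} are proportional.
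\end{proposition}

\begin{proof}
Consider any solution, with total masses $\gamma_j$. Iterating \eqref{eq:harmonic}, we see that the first $r$ letters under $\nu_j$ have a density $f_{j,r}$ with respect to $\mm^{\otimes r}$, and that
\begin{equation}\label{eq:cylinder}
e^{-K}W(w)\gamma_{j-|w|}\le f_{j,r}(w)\le e^KW(w)\gamma_{j-|w|}.
\end{equation}
Taking $r=|w|=1$ gives $\gamma_j\ge c\gamma_{j-1}$ for all $j$. Inserting this into \eqref{eq:cylinder}, we get $\nu_j\ge c\,\nu_{j-1}$ on cylinders, with a constant independent of $r$, and hence on all Borel sets. Thus $\nu_{j-1}\ll\nu_j$ \emph{for every solution}.

Let $\chi_j=d\nu_{j-1}/d\nu_j$. Comparing \eqref{eq:harmonic} for $j$ and $j-1$ shows that $\chi_j(t\omega)=\chi_{j-|t|}(\omega)$ for $\nu_j$-almost every $t\omega$. Consequently, for any interval $I$, both
\[
\xi_j=\one_{\chi_j\in I}\,\nu_j\qquad\text{and}\qquad\xi_j'=\one_{\chi_j\notin I}\,\nu_j
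\]
are solutions. By the previous paragraph, $\xi_{j-1}$ is carried by $\{\chi_j\in I\}$ and $\xi'_{j-1}$ by its complement. Their sum is $\chi_j\nu_j$, so $\xi_{j-1}=\chi_j\xi_j$. Let $\tilde\gamma_j$ be the mass of $\xi_j$.

If $I=[\lambda,\infty)$ with $\lambda>1$, then $\tilde\gamma_{j-k}\ge\lambda^k\tilde\gamma_j$ for $k\ge0$. If $\tilde\gamma_j$ were positive, \eqref{eq:cylinder} with $r=1$ would give $\tilde\gamma_j\ge e^{-K}A(\lambda)\tilde\gamma_j=\infty$. If $I=[0,\lambda]$ with $0<\lambda<1$, then $\tilde\gamma_{j-k}\le\lambda^k\tilde\gamma_j$, so that
\[
\tilde\gamma_j\le e^K\tilde\gamma_j\int\lambda^{|w|}W(w)\,\mm^{\otimes r}(dw)\qquad\text{for all }r.
\]
These integrals tend to $0$, as their sum over $r$ is $B(\lambda)<\infty$. In both cases $\tilde\gamma_j=0$. Hence $\chi_j=1$ almost everywhere, that is, $\nu_{j-1}=\nu_j$.

Finally, let $\nu,\nu'$ be two constant solutions of mass $1$. By \eqref{eq:cylinder}, $\nu\ge e^{-2K}\nu'$. Let $\kappa$ be the largest number with $\nu\ge\kappa\nu'$. Then $\nu-\kappa\nu'$ is a solution of mass $1-\kappa$, so it dominates $(1-\kappa)e^{-2K}\nu'$. Maximality forces $\kappa=1$, and $\nu=\nu'$.
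\end{proof}

\subsection{Proof of Proposition~\ref{prop:ends}}

Fix a Borel function $\psi$ of the last $s$ letters, with values in $[0,1]$, and set it to $0$ on shorter words. For $j\in\Z$, consider the measure
\[
\mu_{n,j}=\frac{b_{n+j}}{b_n}\,\psi\,Q_{n+j}.
\]
By Lemma~\ref{lem:apriori}, its mass is bounded in $n$, the words of bounded length have vanishing mass, and the size of the first $r$ letters is tight. On words of length greater than $r$, the first $r$ letters have density at most $e^KW(w)b_{n+j-|w|}/b_n$ with respect to $\mm^{\otimes r}$. On each set $\{|w|=k\}$, which has finite measure, this is bounded uniformly in $n$.

By weak-$*$ compactness in $L^\infty$ and a diagonal argument, every sequence of values of $n$ thus has a subsequence along which, for all $j$ and $r$, the $r$-letter marginal of $\mu_{n,j}$ converges on every Borel set. The limits are consistent in $r$ and define measures $\nu_j$ on infinite words. These are carried by $\Omega$, by Lemma~\ref{lem:occur} and because there are countably many screens.

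For words $w$ of length at least $s$, \eqref{eq:D} gives the exact relation
\[
\mu_{n,j}(dt\,dw)=W(t)e^{D(t,w)}\,\mm(dt)\,\mu_{n,j-|t|}(dw).
\]
Integrate it against a bounded function of finitely many initial letters that vanishes unless $|t|=k$. By \eqref{eq:screen} and Lemma~\ref{lem:occur}, replacing $D(t,w)$ by $D(t,w^R)$ causes an error that vanishes as $n\to\infty$ and then $R\to\infty$. After this replacement we can pass to the limit in $n$ by dominated convergence. Letting $R\to\infty$, we find that $(\nu_j)$ solves \eqref{eq:harmonic}.

Take first $\psi=1$. Then $\nu_0$ has mass $1$, so Proposition~\ref{prop:unique} identifies all $\nu_j$ with one probability measure $\nu^+$, which does not depend on the subsequence. Comparing the masses of $\nu_1$ and $\nu_0$ gives $b_{n+1}/b_n\to1$. For general $\psi$, the measure $\nu_0$ is a multiple of $\nu^+$. Therefore
\[
Q_n[\varphi\psi]-\nu^+[\varphi]\,Q_n[\psi]\to0
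\]
for every bounded Borel function $\varphi$ of finitely many initial letters. The facts we have used, namely \eqref{eq:D}, \eqref{eq:screen} and Lemmas~\ref{lem:apriori} and~\ref{lem:occur}, are invariant under reversal of words. So there is also a measure $\nu^-$ with $Q_n[\psi]\to\nu^-[\psi]$, and
\begin{equation}\label{eq:product}
Q_n[\varphi\psi]\to\nu^+[\varphi]\,\nu^-[\psi].
\end{equation}

It remains to upgrade this to convergence in total variation. On words of length greater than $2r$, the joint density of the first $r$ letters $w$ and the last $r$ letters $w'$ equals
\[
W(w)W(w')\,\frac{b_{n'}}{b_n}\int e^{D(w,uw')+D(u,w')}\,Q_{n'}(du),\qquad n'=n-|w|-|w'|.
\]
Here $b_{n'}/b_n\to1$. By \eqref{eq:screen} and Lemma~\ref{lem:occur}, we may replace $uw'$ in the first exponent by the first $R$ letters of $u$, and $u$ in the second one by its last $R$ letters, again with a negligible error. Then \eqref{eq:product} shows that the density converges pointwise to $\int\Lambda(w,\omega)\nu^+(d\omega)$ times the analogous expression for $w'$ and $\nu^-$. By the iterated form of \eqref{eq:harmonic}, these two factors are the $r$-letter densities of $\nu^+$ and $\nu^-$. Scheff\'e's lemma completes the proof. \qed

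\section{The partition function}\label{sec:partition}

Constants may now depend on $F$. Let us call a nonnegative sequence $x$ \emph{regular} if $x_{n+1}/x_n\to1$ and $\sum_nx_n=\infty$. We have shown that $b$ is regular. If $x$ and $y$ are regular, then for every $J$,
\[
(x*y)_n\ge\sum_{k\le J}x_ky_{n-k}\sim y_n\sum_{k\le J}x_k.
\]
So $y_n$, and likewise $x_n$, is $o((x*y)_n)$, and terms with a bounded index are negligible in the convolution. It follows that $x*y$ is regular, and that its asymptotic behaviour does not change if $x$ and $y$ are replaced by asymptotically equivalent sequences.

\subsection{Gluing long words}

\begin{proposition}\label{prop:glue}
There are constants $g,h\in(0,\infty)$ with the following property. If a scheme $S$ has $N$ nodes, of which $N_1$ have one child and $N_2$ have two children, then
\[
Y_S(n)\underset{n\to\infty}{\sim}h^{N_1}g^{N_2}\,b_n^{*N}.
\]
Moreover, under the probability measure on families $(w_x)$ with normalizing constant $Y_S(n)$, the last letters of the words at the leaves of $S$ converge in total variation to independent copies of the first letter under $\nu^-$.
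\end{proposition}

\begin{proof}
Let the words $w_x$ be independent with laws $Q_{n_x}$. Let $\Gamma$ be the value of $F$ at the glued tree minus $\sum_xF(w_x)$, so that $|\Gamma|\le NK$. Then
\[
Y_S(n)=\sum_{\sum_xn_x=n}\E[e^\Gamma]\prod_xb_{n_x}.
\]
The terms in which some $n_x$ is bounded are $o(b_n^{*N})$. For the first statement, it thus suffices to show that $\E[e^\Gamma]\to h^{N_1}g^{N_2}$ as $\min_xn_x\to\infty$.

For a node $x$ that is not a leaf, let $J_x^R$ be the tree obtained by gluing the last $R$ letters of $w_x$ to the first $R$ letters of the words at the children of $x$. Let $\Gamma_x^R$ be $F(J_x^R)$ minus the sum of the values of $F$ on these two or three pieces.

Fix $\eps>0$ and an $\eps$-screen. Consider the event that every word has more than $2R$ letters, and that the screen occurs both in its first $R$ letters and in its last $R$ letters with the final letter left out. By Lemmas~\ref{lem:apriori}(i) and~\ref{lem:occur}, its probability tends to $1$ as $\min_xn_x\to\infty$ and then $R\to\infty$. Removing the gluing edges one at a time, we write $\Gamma$ as a sum of $N-1$ costs. On our event, a gluing edge of $J_x^R$ is separated by the screen from each of the at most three spine edges that join $J_x^R$ to the rest of the tree, as long as the two edges lie in the same component. By (S), cutting these spine edges first alters its cost by at most $3\eps$. Hence
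\[
\Big|\Gamma-\sum_x\Gamma_x^R\Big|\le3N\eps.
\]
Distinct $\Gamma_x^R$ depend on distinct ends of words. By Proposition~\ref{prop:ends}, they are asymptotically independent, and $\E[e^{\Gamma_x^R}]$ converges to a limit $h_R$ or $g_R$ in $[e^{-2K},e^{2K}]$, according to whether $x$ has one or two children. All variables being bounded, we conclude that
\[
\lim_{R\to\infty}\ \limsup_{\min_xn_x\to\infty}\left|\E[e^\Gamma]-h_R^{N_1}g_R^{N_2}\right|=0.
\]
For the schemes $\mathsf I$ and $\mathsf V$, this shows that $h_R$ and $g_R$ have limits $h$ and $g$. The first statement follows. The last letters at the leaves belong to yet other ends, so Proposition~\ref{prop:ends} makes them asymptotically independent of each other and of all $\Gamma_x^R$. This gives the second statement.
\end{proof}

Since $b_n$ and $b_n^{*2}$ are $o(b_n^{*3})$, identity \eqref{eq:pairs} now becomes
\begin{equation}\label{eq:cubic}
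nb_n\sim g\,b_n^{*3}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:enumeration}}

We have no information on $B$ outside the unit disk, so singularity analysis is not available. Instead, Theorem~\ref{thm:enumeration} is obtained from the following Tauberian lemma, together with $a_n=b_n/n$.

\begin{lemma}\label{lem:tauber}
A positive regular sequence $(b_n)_{n\ge1}$ that satisfies \eqref{eq:cubic} also satisfies $b_n\sim(2\pi gn)^{-1/2}$.
\end{lemma}

\begin{proof}
After multiplying $b$ by $\sqrt{2g}$, we may assume that $g=\frac12$. Put $v_n=nb_n$ and, for $s=x+i\theta$ with $x>0$,
\[
\Phi(s)=\sum_nb_ne^{-ns},\qquad V(s)=\sum_nv_ne^{-ns}=-\Phi'(s).
\]
By \eqref{eq:cubic}, as $x\to0$ and uniformly in $\theta$,
\begin{equation}\label{eq:ode}
V(s)=\tfrac12\Phi(s)^3+o\big(\Phi(x)^3\big).
\end{equation}
For $\theta=0$, this says that the derivative of $\Phi^{-2}$ tends to $1$, so $\Phi(x)\sim x^{-1/2}$. By Vitali's theorem,
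\begin{equation}\label{eq:vitali}
x^{1/2}\Phi(x\zeta)\to\zeta^{-1/2}\qquad\text{and}\qquad x^{3/2}V(x\zeta)\to\tfrac12\zeta^{-3/2}
\end{equation}
locally uniformly in $\operatorname{Re}\zeta>0$.

\emph{Step 1: high frequencies.} We claim that for every $\eta\in(0,\frac12)$ there is $M$ such that, for all sufficiently small $x$,
\begin{equation}\label{eq:high}
u(x,\theta):=x^{1/2}|\Phi(x+i\theta)|\le\eta\qquad\text{whenever }Mx\le|\theta|\le\pi.
\end{equation}
As a function of $y=\log(1/x)$, $u$ is locally Lipschitz, and \eqref{eq:ode} gives
\[
\frac{du}{dy}\le-\frac u2+x^{3/2}|V|\le-\frac u2+\frac{u^3}2+o(1)
\]
almost everywhere. Choose $x_0\in(0,\pi)$ and $c_\eta>0$ such that two properties hold for $x\le x_0$. First, $du/dy\le-c_\eta$ whenever $\eta\le u\le0.9$. Second, $u(x,\pm x)\le0.9$, which is possible because $u(x,\pm x)\to2^{-1/4}<0.9$ by \eqref{eq:vitali}. Now fix $\theta$ with $0<|\theta|\le x_0$, and let $x$ decrease from $|\theta|$. Then $u$ is at most $\eta$ once $y$ has increased by $1/c_\eta$, and it stays so. This proves \eqref{eq:high} for $|\theta|\le x_0$. For $x_0\le|\theta|\le\pi$, we use regularity:
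\[
(1-e^{-s})\Phi(s)=\sum_n(b_n-b_{n-1})e^{-ns}=o(\Phi(x)).
\]

\emph{Step 2: a bound in $\ell^2$.} Let $I(x)=\sum_nv_n^2e^{-2nx}$. We show that $I(x)=O(x^{-2})$. For $n\ge3$, we have $nv_n\le Cn\,b_n^{*3}=3C(v*b*b)_n$. Parseval's identity and \eqref{eq:high} therefore yield
\[
\sum_nn^2v_n^2e^{-2nx}\le C+C\int_{-\pi}^\pi|V(x+i\theta)|^2|\Phi(x+i\theta)|^4\,d\theta\le C\eta^4x^{-2}I(x)+C_\eta x^{-4},
\]
where $C$ does not depend on $\eta$. For $|\theta|\le Mx$, we used the trivial bounds $|V|\le Cx^{-3/2}$ and $|\Phi|\le Cx^{-1/2}$. Splitting the sum that defines $I(x)$ at $n=1/(4x)$, we get
\[
I(x)\le e^{1/2}I(2x)+16x^2\sum_nn^2v_n^2e^{-2nx}\le e^{1/2}I(2x)+16C\eta^4I(x)+16C_\eta x^{-2}.
\]
With a small enough fixed $\eta$, this gives $x^2I(x)\le\frac12(2x)^2I(2x)+C'$ for all small $x$. Thus $x^2I(x)$ is bounded as $x\to0$.

\emph{Step 3: Fourier inversion.} With $x=1/n$, we have
\[
v_n^{*3}=\frac1{2\pi}\int_{-\pi}^\pi V(x+i\theta)^3e^{1+in\theta}\,d\theta.
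\]
For $|\theta|\ge Mx$, \eqref{eq:ode} and \eqref{eq:high} give $|V|\le\eta n^{3/2}$ when $n$ is large. By Step 2, this range contributes $O(\eta n^{7/2})$. On the remaining range we apply \eqref{eq:vitali}. Letting $\eta\to0$ and $M\to\infty$, we obtain
\[
\frac{v_n^{*3}}{n^{7/2}}\to\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{1+iy}}{8(1+iy)^{9/2}}\,dy=\frac1{8\,\Gamma(9/2)}.
\]
On the other hand, since $v_n\sim\frac12b_n^{*3}$ and all sequences involved are regular, we have $v_n^{*3}\sim\frac18b_n^{*9}$ and
\[
n\,b_n^{*N}=N\big(v*b^{*(N-1)}\big)_n\sim\frac N2\,b_n^{*(N+2)}\qquad(N\ge1).
\]
Taking $N=1,3,5,7$ gives $b_n^{*9}\sim\frac{16}{105}n^4b_n$. As $\Gamma(9/2)=\frac{105}{16}\sqrt\pi$, we conclude that $b_n\sim(\pi n)^{-1/2}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:free}}

Theorem~\ref{thm:enumeration}, applied to $\beta F$, shows that $p(\beta)=-1-\log\rho(\beta)$ exists, where $\rho(\beta)$ is the radius of convergence for $\beta F$. As a limit of convex functions, $p$ is convex. Fix $\beta$, and let $\cT_n$, $Q_n$ and $b_n$ refer to $\beta F$, normalized as in Section~\ref{sec:spine}.

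We first prove a law of large numbers. Let $f(T)$ be $F(T)$ minus the sum of $F$ over the branches of the root. Then $F(T)=\sum_vf(T_v)$, and $|f(T_v)|\le K(1+\deg v)$, where $\deg v$ is the number of children of $v$. The vertices with $|T_v|>J$ thus contribute at most $K$ times the number of such vertices and their children. This number is controlled by the sizes of the last two letters under $Q_n$, and its mean is $O(nJ^{-1/2})$ by Lemma~\ref{lem:apriori}(iii). The contribution of the other vertices, divided by $n$, is the average of a bounded function of $T_v$. Its mean converges by Proposition~\ref{prop:ends}. Its variance tends to $0$ by Proposition~\ref{prop:glue} for the scheme $\mathsf V$, since $Y_{\mathsf V}(n)\sim nb_n$. Letting $J\to\infty$, we see that $F(\cT_n)/n$ converges in probability to a constant $\alpha$.

Suppose that the right derivative of $p$ at $\beta$ equals $\alpha+\eps$ with $\eps>0$. For $t\in(0,1]$, let $b_n^{(t)}$ be the normalized sequence for $(\beta+t)F$. By convexity,
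\[
b_n^{(t)}=b_n\,\E\big[e^{tF(\cT_n)}\big]e^{-n(p(\beta+t)-p(\beta))}\le b_n\,\E\big[e^{t(F(\cT_n)-n\alpha-n\eps)}\big].
\]
The constants in Lemma~\ref{lem:abel} are uniform in $t$. From $\sum_{n\le MN}b_n\ge B(e^{-1/N})-e^{-M/2}B(e^{-1/(2N)})$, applied to $b^{(t)}$, we obtain $M$ and $c>0$ such that $\sum_{n\le MN}b_n^{(t)}\ge c\sqrt N$ for all $t\in(0,1]$ and $N\ge2$. Take $t=s/N$ with $s>0$ fixed, and let $N\to\infty$. Since $F(\cT_n)/n$ is bounded and converges to $\alpha$, Theorem~\ref{thm:enumeration} gives
\[
c\le\int_0^M\frac{e^{-s\eps x}}{\sqrt{2\pi gx}}\,dx,
\]
which is false for large $s$. So the right derivative is at most $\alpha$. Replacing $(F,\beta)$ by $(-F,-\beta)$ shows that the left derivative is at least $\alpha$. Hence $p'(\beta)=\alpha$, and a differentiable convex function is continuously differentiable. \qed

\section{The scaling limit}\label{sec:scaling}

We use Aldous' description of the marginals of the CRT \cite[Section 4.3]{Ald93}. The subtree of $\cT_{2\mathbf e}$ spanned by the root and $k$ independent points from the mass measure is a binary tree with $k$ labelled leaves and $2k-1$ edges, one of which issues from the root. For each of the $(2k-3)!!$ possible shapes, the edge lengths $(x_e)$ have the sub-probability density $se^{-s^2/2}$, where $s=\sum_ex_e$. For nonnegative integers $r_e$, put $r=\sum_er_e$ and $N=2k-1+r$. The corresponding mixed moment is
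\begin{equation}\label{eq:crtmoments}
\int\prod_e\frac{x_e^{r_e}}{r_e!}\,se^{-s^2/2}\,dx=\frac1{(N-1)!}\int_0^\infty s^Ne^{-s^2/2}\,ds=\frac{2^{(1-N)/2}\sqrt\pi}{\Gamma(N/2)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Set $\sigma=\sqrt g/h$, with $g$ and $h$ as in Proposition~\ref{prop:glue}. Choose independent uniform vertices $u_1,\ldots,u_k$ in $\cT_n$, and fix a binary shape as above. Let $\mathcal E$ be the event that these vertices have this genealogy: they are pairwise incomparable, and their branch points are binary and arranged according to the shape. On $\mathcal E$, cutting below the branch points decomposes $\cT_n$ into $2k-1$ words. Their lengths $\ell_e$ differ by at most $1$ from the edge lengths of the spanned subtree.

There are $\binom{\ell_e-1}{r_e}$ ways to split the word $e$ into $r_e+1$ words. Let $S$ be the scheme in which each edge $e$ of the shape is represented by a chain of $r_e+1$ nodes. It has $N$ nodes, with $N_1=r$ and $N_2=k-1$. Theorem~\ref{thm:enumeration} gives $b_n^{*N}\sim(2g)^{-N/2}n^{N/2-1}/\Gamma(N/2)$. By Proposition~\ref{prop:glue},
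\[
\E\left[\one_{\mathcal E}\prod_e\binom{\ell_e-1}{r_e}\right]=\frac{Y_S(n)}{n^{k-1}b_n}\sim\frac{h^rg^{k-1}b_n^{*N}}{n^{k-1}b_n}\sim\left(\frac{\sqrt n}\sigma\right)^r\frac{2^{(1-N)/2}\sqrt\pi}{\Gamma(N/2)}.
\]
This matches \eqref{eq:crtmoments}. The case $r=0$ shows that the binary shapes have total probability tending to $1$. By induction on $r$, all mixed moments of the variables $\sigma\ell_e/\sqrt n$ on $\mathcal E$ converge to those of the CRT. The limit has Gaussian tails and is determined by its moments. Hence the subtree $\mathcal R_{n,k}$ spanned by the root and $u_1,\ldots,u_k$, rescaled by $\sigma/\sqrt n$, converges in distribution to the corresponding subtree of $\cT_{2\mathbf e}$, together with its labelled leaves.

Next, recall the subtree $\cT_n^{[\delta]}$ from \eqref{eq:core}. It has at most $1/\delta$ leaves, each of which is an ancestor of $u_i$ with probability at least $\delta$. So it is contained in $\mathcal R_{n,k}$ with probability at least $1-\delta^{-1}(1-\delta)^k$. By \eqref{eq:core}, for every $\eps>0$,
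\[
\lim_{k\to\infty}\limsup_{n\to\infty}\P\Big(\max_{v\in\cT_n}\operatorname{dist}(v,\mathcal R_{n,k})>\eps\sqrt n\Big)=0.
\]
The covering numbers of $n^{-1/2}\cT_n$ are tight by Theorem~\ref{thm:tight}. Therefore the Prokhorov distance, in this space, between the uniform measure and the empirical measure of $u_1,\ldots,u_k$ also tends to $0$ in probability as $k\to\infty$, uniformly in $n$. Thus $\mathcal R_{n,k}$ with this empirical measure approximates $\cT_n$ in the GHP sense, in the same iterated limit. The analogous approximation holds for $\cT_{2\mathbf e}$, which is compact and whose mass measure has full support. GHP convergence follows.

Finally, $H(\cT_n)/\sqrt n$ is bounded in $L^3$ by Theorem~\ref{thm:tight}, and the height of $\cT_{2\mathbf e}$ has mean $2\,\E[\max\mathbf e]=\sqrt{2\pi}$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Admissible statistics}

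For a statistic $f$ and $r\ge0$, let $\var_r(f)$ be the supremum of $|f(T)-f(T')|$ over all pairs of marked trees that coincide up to depth $r$.

\begin{proposition}\label{prop:examples}
The following statistics are admissible.
\begin{itemize}
\item[(i)] The sum of $\varphi(x_u,x_v)$ over all parent--child pairs $(u,v)$, where $x_u,x_v$ are the marks and $\varphi$ is bounded and Borel. In particular, the number of descents.
\item[(ii)] The additive functional $F(T)=\sum_vf(T_v)$, for a bounded toll function $f$ with $\sum_r\var_r(f)<\infty$.
\item[(iii)] The matching number, the independence number and the domination number.
\item[(iv)] The logarithm of $\sum_{(s_v)}\prod_{(u,v)}J(s_u,s_v)$, where the spins $s_v$ range over a finite set and $J$ is a matrix with positive entries.
\item[(v)] The logarithms of the number of independent sets and of the number of matchings.
\item[(vi)] The energy, that is, the sum of the absolute values of the adjacency eigenvalues.
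\end{itemize}
\end{proposition}

Part (ii) covers, for example, the numbers of leaves, of protected vertices, of copies of a given fringe subtree, and of vertices from which some downward path displays a given consecutive pattern of labels.

\begin{proof}
In (i), the cost of an edge is its own term, and all second differences vanish.

In (ii), cutting an edge only affects the tolls of the vertices above it, so its cost is at most $\sum_r\var_r(f)$ in absolute value. Only vertices above both $e$ and $e'$ contribute to $\Delta_e\Delta_{e'}F$. Such a vertex contributes at most $2\var_{r-1}(f)$, where $r$ is its distance to the farther of the two lower endpoints. These values of $r$ are distinct and at least half the distance between $e$ and $e'$. So the second difference is bounded by a tail of a convergent series.

In (iii), the independence number is the size minus the matching number, and deleting an edge changes the matching and domination numbers by at most $1$. Take the screen $(\tau_1,\tau_2)$ in which both trees are single edges. If it separates $e$ and $e'$, then $v_1$ and $v_2$ each carry a pendant leaf in all four forests that define $\Delta_e\Delta_{e'}F$. In each of them, some maximum matching uses both pendant edges, and some minimum dominating set contains $v_1$ and $v_2$. So deleting $v_1v_2$ changes neither number. After this deletion, $e$ and $e'$ lie in different components, whence $\Delta_e\Delta_{e'}F=0$.

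For the remaining cases, let $e=uv$, and let $j$ be the number of edges strictly between $e$ and $e'$. In (iv), the cost of $e$ is $\log\sum_{s,s'}J(s,s')\mu_u(s)\mu_v(s')$, where $\mu_u,\mu_v$ are the spin marginals in $T-e$. It is bounded, and Lipschitz in each marginal for Hilbert's projective metric. Compute these marginals by the usual recursion towards $e$. Deleting $e'$ changes the vector at its nearer endpoint by a bounded projective distance. At each of the next $j$ steps, the vector is multiplied by $J$ or its transpose, which is a strict contraction \cite{Bir57}, and then coordinatewise by a positive vector, which is an isometry. Hence the second difference decays exponentially in $j$.

For independent sets, let $R_u\le1$ be the ratio between the numbers of independent sets of $T-e$ that contain and that avoid $u$. The cost of $e$ is $\log(1-\frac{R_u}{1+R_u}\frac{R_v}{1+R_v})$. The recursion $R=\prod_i(1+R_i)^{-1}$ over the branches satisfies $|\partial\log R/\partial\log R_i|\le\frac12$, and the same argument applies.

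For matchings, let $M_x(T)$ be their generating polynomial, with weight $x^2$ per edge. Let $p_u$ be the probability that $u$ is unmatched in the corresponding random matching of $T-e$. Then $\Delta_e\log M_x=\log(1+x^2p_up_v)$. The recursion $p=(1+x^2\sum_ip_i)^{-1}$ satisfies $|\partial\log p/\partial\log p_i|\le x^2/(1+x^2)$, and removing one branch changes $\log p$ by at most $\log(1+x^2)$. Thus
\[
0\le\Delta_e\log M_x\le\log(1+x^2),\qquad|\Delta_e\Delta_{e'}\log M_x|\le\Big(\frac{x^2}{1+x^2}\Big)^j\log(1+x^2).
\]
Taking $x=1$ completes (v). The energy of a tree is given by the Coulson integral $\frac2\pi\int_0^\infty x^{-2}\log M_x(T)\,dx$, see \cite{Gut77}. Since $x^{-2}\log(1+x^2)$ is integrable, (vi) follows by dominated convergence.
\end{proof}

\subsection{The role of the two conditions}

\begin{proposition}\label{prop:counter}
\begin{itemize}
\item[(i)] For each of Theorems~\ref{thm:enumeration} and~\ref{thm:scaling}, there is a statistic satisfying (A) for which its conclusion fails.
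\item[(ii)] There is a bounded toll function $f$ with $\var_r(f)=O(1/r)$ such that the conclusions of Theorems~\ref{thm:enumeration} and~\ref{thm:scaling} do not both hold for $F(T)=\sum_vf(T_v)$.
\item[(iii)] There is a statistic $F(T)=\sum_v\psi(v)$, where $\psi(v)$ is a bounded function of the numbers of children of $v$, its parent and its grandparent, for which the conclusion of Theorem~\ref{thm:enumeration} fails. This statistic satisfies (S).
\end{itemize}
\end{proposition}

\begin{proof}
Every bounded statistic satisfies (A). For $F(T)=(-1)^{|T|}$, we have $Z_n=e^{(-1)^n}n^{n-1}$. If $F(T)$ is the indicator of $H(T)\le\sqrt{|T|}$, the scaling limit is a reweighted CRT whose height has a discontinuous density, so it is not a multiple of $\cT_{2\mathbf e}$. This proves (i).

For (ii), take $f(T)=-3/(1+H(T))$, and suppose that both conclusions hold. Let $d_j$ be the integral of $\rho^{|T|}e^{F(T)}$ under $\mm$ over the trees of height $j$. The partial sums $y_j=d_0+\cdots+d_j$ have a finite limit $y$. Decomposing at the root gives
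\[
d_{j+1}=\rho\,e^{-3/(j+2)}\big(e^{y_j}-e^{y_{j-1}}\big).
\]
So $d_{j+1}/d_j\to\rho e^y$, which forces $\rho e^y\le1$. But then $d_{j+1}\le e^{-3/(j+2)}d_j$, and $\sum_{i\ge j}d_i=O(j^{-2})$. On the other hand, the trees of size at least $j^2$ contribute at least $c/j$ to this sum by our assumption, a contradiction.

For (iii), let $(p_d)_{d\ge0}$ be the probability distribution proportional to $(d+1)^{-4}$, and let $\eps\in(0,\frac12)$ be small. For $d\ge1$ and $d'\ge0$, set
\[
S_d=\Big(\frac{d!\,p_d}{p_0}\Big)^{1/d},\qquad P(d,d')=\Big(1-\frac\eps d\Big)\one_{d'=\lfloor\log d\rfloor}+\frac\eps d\,p_{d'},\qquad\theta(d,d')=\frac{S_dP(d,d')}{p_{d'}}.
\]
Let $F(T)$ be the sum of $\log\theta(\deg u,\deg v)$ over all parent--child pairs $(u,v)$. Cuts that are far apart affect different terms, so (S) holds. The ratio $S_d/d$ is bounded away from $0$ and $\infty$, and $d<e^{d'+1}$ when $d'=\lfloor\log d\rfloor$. Hence $|\log\theta(d,d')|\le C_\eps(1+d')$. Sharing the term of $(u,v)$ equally among $v$ and its children puts $F$ in the required form.

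Consider the random plane tree $\cB$ in which the outdegree of the root has law $p$, and the children of a vertex of outdegree $d$ have independent outdegrees with law $P(d,\cdot)$. We can write $Z_n/n!$ as the sum of $e^{F(T)}\prod_v1/(\deg v)!$ over plane trees of size $n$. Using $p_0S_d^d/d!=p_d$, we find
\[
p_0^n\,\frac{Z_n}{n!}=\P(|\cB|=n).
\]
Call a vertex of $\cB$ \emph{fresh} if its outdegree is drawn from $p$, that is, if it is the root or arises from the second term of $P$. Cutting above the fresh vertices splits $\cB$ into clusters. A cluster whose root has outdegree $d$ has size at most $m_d$, where $m_0=1$ and $m_d=1+d\,m_{\lfloor\log d\rfloor}$. By induction $m_d=O((d+1)^2)$, so $\bar m=\sum_dp_dm_d$ is finite, and it does not depend on $\eps$. Each vertex has at most $\eps$ fresh children on average. If $\eps\bar m<1$, the clusters therefore form a subcritical branching process, and $\E|\cB|<\infty$. Yet $\P(|\cB|>d)\ge p_d$ does not decay exponentially. No sequence that is asymptotic to $Cn^{-3/2}\lambda^n$, with $C,\lambda>0$, has both properties.
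\end{proof}

\begin{remark}
The examples in part (i) are bounded perturbations of Cayley trees. We do not know whether anything worse can happen under (A) alone: does every subsequential limit in Theorem~\ref{thm:tight} have a bounded density with respect to the law of a multiple of the CRT?
\end{remark}

\end{document}
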